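\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dG}{d_{\mathcal G}}
\newcommand{\xin}{x^{\rm in}}
\newcommand{\Xin}{\mathbf{X}^{\rm in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Optimal Rates without Tuning in Decentralized Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

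\begin{document}
\maketitle

\begin{abstract}
We consider agents that minimize the average of their smooth (strongly) convex losses by exchanging messages along the edges of a graph. Let $\kappa$ be the condition number of the losses and $\chi$ the inverse spectral gap of the network. The best available methods that require no problem or network constants need $\cO(\kappa\chi\log(1/\eps))$ communication rounds and gradient evaluations. We give a deterministic algorithm that needs $\cO(\sqrt{\kappa\chi}\log(1/\eps))$ rounds and $\cO(\sqrt\kappa\log(1/\eps))$ gradient evaluations, up to additive terms independent of $\eps$. Both rates match the lower bounds for methods that know all constants. The agents talk only to their neighbors and know nothing about the curvature of the losses or the size, diameter and spectrum of the graph. On convex losses, the same algorithm attains the optimal $\cO(\sqrt{\chi/\eps})$ rounds, where earlier adaptive methods scale as $1/\eps$. Local smoothness suffices. We also show that an additive number of gradient evaluations proportional to the diameter is unavoidable; our algorithm pays it up to logarithmic factors.
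\end{abstract}

\section{Introduction}
A group of $m$ agents has to solve
\begin{equation}\label{eq:P}
\min_{x\in\R^d}\ f(x):=\frac1m\sum_{i=1}^m f_i(x),\tag{P}
\end{equation}
where $f_i:\R^d\to\R$ is a smooth (strongly) convex loss, private to agent $i$. The agents are the nodes of a connected graph $\mathcal G$ of diameter $\dG$. There is no server, and a message crosses one edge per round. This is the standard model for learning and estimation from data that cannot be pooled.

Two numbers govern the cost of \eqref{eq:P}: the condition number $\kappa=L/\mu$ of the losses and the inverse spectral gap $\chi$ of the gossip matrix. If $L$, $\mu$ and $\chi$ are known, accuracy $\eps$ takes $\Theta(\sqrt{\kappa\chi}\log(1/\eps))$ rounds and $\Theta(\sqrt\kappa\log(1/\eps))$ gradients per agent \cite{Scaman17,Kovalev20}. An agent, however, sees only its own loss and its own edges. Kuruzov, Chen, Scutari and Gasnikov \cite{KCSG25} showed that this is enough for linear convergence. Their complexity, like those obtained since, is proportional to $\kappa\chi$, the square of the optimal factor. This leads to our question:
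\begin{center}
\it Can agents that know no constant of the problem or of the network, and talk only to their neighbors, converge at the rate of the best optimally tuned method?
\end{center}

\subsection{Related works}
\textbf{Optimal decentralized methods:} Lower bounds for gossip-based methods that obey a linear-span condition are proved in \cite{Scaman17} for strongly convex losses and in \cite{Scaman19,Xu20} for convex ones. They are attained with primal gradients in \cite{Kovalev20,Xu20}; see also \cite{LOZ23}. The method IDEAL \cite{IDEAL} comes within logarithmic factors by an inexact augmented Lagrangian scheme. All these methods set their parameters from the curvature constants and the spectrum of the network. The accelerated gossip scheme in \cite{BBG20} dispenses with the spectral gap, but uses the spectral dimension of the graph instead.

\textbf{Adaptive centralized methods:} Optimal or nearly optimal rates with unknown $L$ and $\mu$ follow from backtracking, combined with guessing and checking $\mu$ or a regularization weight \cite{Nesterov13,Ito21,LOZhang23}. Recent work covers unknown growth conditions \cite{JTZ26} and augmented Lagrangian methods \cite{SGW26}. The tests in these methods involve sums over all the data. Agents in a mesh network do not have these sums, and do not know how long they must gossip to approximate them.

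\textbf{Adaptive decentralized methods:} Linear convergence by local backtracking was established in \cite{KSG24}, whose strongest guarantee uses a network-wide minimum at every iteration. The paper \cite{KCSG25} replaces this operation with exchanges between neighbors and also treats convex losses. Composite objectives are handled in \cite{CKSG25,CKS26a} and private constraints in \cite{XAG25}, at the rate $\cO(1/\eps)$ in the convex case. Adaptive gradient tracking is studied in \cite{GW25}. The best bounds we know for \eqref{eq:P} are those of \cite{CKS26b}: $\cO(\kappa\chi\log(1/\eps))$ and $\cO(L/\eps)$ iterations, for locally smooth losses and without line search. None of these results has the accelerated dependence on $\kappa$, $\chi$ or $\eps$.

\subsection{Major contributions}
We answer the question affirmatively. Table~\ref{tab} compares the rates.

\begin{table}[ht]
\centering\small
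\begin{tabular}{lcccc}
\toprule
& Constants & \multicolumn{2}{c}{Strongly convex} & Convex\\
& required & rounds & gradients & rounds\\
\midrule
\cite{KCSG25} & none & $\kappa\chi\log\dG\log\frac1\eps$ & $\kappa\chi\log\dG\log\frac1\eps$ & $\frac{\dG L}{\eps}\log\frac{\dG}{\eps}$\\[3pt]
\cite{CKS26b} & none & $\kappa\chi\log\frac1\eps$ & $\kappa\chi\log\frac1\eps$ & $L/\eps$\\[3pt]
\cite{Kovalev20,Xu20} (optimal) & $L,\mu,\chi$ & $\sqrt{\kappa\chi}\log\frac1\eps$ & $\sqrt\kappa\log\frac1\eps$ & $\sqrt{\chi L/\eps}$\\[3pt]
This paper & none & $\sqrt{\kappa\chi}\log\frac1\eps$ & $\sqrt\kappa\log\frac1\eps$ & $\sqrt{\chi L/\eps}$\\
\bottomrule
\end{tabular}
\caption{Leading terms as $\eps\to0$, with the initial error omitted. In the convex case, \cite{KCSG25,CKS26b} bound a primal--dual merit function of averaged iterates, while we bound $f-f^\star$ at every agent.}\label{tab}
\end{table}

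\textbf{Algorithm design:} We run an inexact method of multipliers with guesses for $L$, $\mu$ and $\sqrt\chi$. Two difficulties arise. First, slow progress does not reveal which guess is wrong. We resolve this with a Lyapunov analysis that uses the two curvature guesses only at pairs of points that an agent has visited. These guesses can therefore be tested locally, and the third is identified by elimination. Second, the agents must take common decisions. We show that $\cO(\log^3N)$ decisions suffice for $N$ rounds of work. They can then be made by neighbor exchanges on a fixed timetable, at a constant-factor cost and with no estimate of the diameter.

\textbf{Convergence analysis:} Theorems~\ref{thm:sc} and~\ref{thm:cvx} give the rates in Table~\ref{tab}, with explicit lower-order terms and with every round counted, including those spent on coordination. The constants $L$ and $\mu$ are needed only on a neighborhood of the convex hull of certain iterates, which we prove to be bounded. Proposition~\ref{prop:lb} shows that our additive dependence on $\dG$ in the gradient count is necessary up to logarithmic factors.

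Several ingredients are borrowed. Polynomial gossip inside an augmented Lagrangian appears in \cite{IDEAL}, following \cite{Scaman17}. Our inner solver and its potential function are a variant of FISTA-G \cite{LPR21}, which builds on OGM-G \cite{KF21}. Geometrically decreasing regularization is used in \cite{AH16,Ito21}. Validating a min- or max-consensus by comparing its result with the neighbors' is the test of \cite{KCSG25}.

\subsection{Notation}
A bold capital $\X\in\R^{m\times d}$ has rows $x_i^\top$, one per agent, and row average $\bar x$. We use the \emph{normalized} inner product $\ip\X\Y:=\frac1m\sum_i x_i^\top y_i$ and its norm, and write $\|\X\|_P^2:=\ip{P\X}{\X}$ for $P\succeq0$. The gradient of $F(\X):=\frac1m\sum_if_i(x_i)$ then has rows $\nabla f_i(x_i)^\top$. Let $\Pi:=I-\frac1m11^\top$, and let $\|\cdot\|_2$ be the spectral norm. The matrices $\Z,\Z^+,\Xin,\X^\star$ have all rows equal to $z,z^+,\xin,x^\star$, respectively. For a differentiable $h$, let $D_h(u,v):=h(u)-h(v)-\ip{\nabla h(v)}{u-v}$. In our results, $\cO$ hides only absolute constants.

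\section{Setup and Preliminaries}
The following assumptions hold throughout.
\begin{assumption}\label{ass:f}
{\bf (i)} Each $f_i$ is convex and differentiable, and $\nabla f_i$ is Lipschitz on bounded sets; {\bf (ii)} Problem \eqref{eq:P} has a solution $x^\star$, with value $f^\star$.
\end{assumption}
\begin{assumption}\label{ass:G}
The graph $\mathcal G$ is fixed, undirected and connected, with $m\ge2$ nodes. The gossip matrix $W$ is symmetric and nonnegative, $W1=1$, and $W_{ij}>0$ exactly when $i=j$ or $i$ and $j$ are neighbors.
\end{assumption}
With $\lambda_2(W)$ the second largest eigenvalue of $W$, set
\[
\chi:=\max\Big\{1,\frac1{1-\lambda_2(W)}\Big\},\qquad \tau:=\sqrt\chi\,\log_2(2m).
\]
The agents start simultaneously from a common point $\xin$, such as the origin, and we let $R:=\|\xin-x^\star\|$. Agent $i$ knows its own gossip weights. An \emph{oracle call} gives it $f_i$ and $\nabla f_i$ at one point. In a \emph{round}, every agent broadcasts $\cO(d)$ real numbers to its neighbors. All agents run the same deterministic program and, as in \cite{KCSG25}, use no identifiers. In particular, they cannot in general elect a leader and emulate a server \cite{Angluin80}.

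\subsection{The adaptive method \cite{KCSG25}}
The algorithm of \cite{KCSG25} takes one primal--dual gradient step per iteration. Its stepsizes come from local backtracking and are aligned by min-consensus over a horizon that doubles when neighbors disagree. For strongly convex losses, its main theorem gives
\begin{equation}\label{eq:old}
\cO\big(\kappa\chi\log\dG\,(\log(1/\eps)+\dG)\big)
\end{equation}
iterations, where we omit the initial error and the fixed algorithmic parameters. The factor $\kappa$ reflects the absence of momentum, and the factor $\chi$ the use of plain gossip.

\subsection{Polynomial gossip}
Let $C_k$ be the Chebyshev polynomials of the first kind. For an integer $q\ge1$, define
\[
\varphi_q(w):=\frac1{q+1}+\frac2{(q+1)^2}\sum_{k=1}^q(q+1-k)\,C_k(w),\qquad P_q:=I-\varphi_q(W).
\]
By the Chebyshev recurrence, a product $P_q\X$ takes $q$ rounds. The polynomial $\varphi_q$ is the normalized Fej\'er kernel. We choose it because $P_q$ is a valid penalty matrix for every $q$.
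\begin{lemma}\label{lem:gossip}
For all $q$, $0\preceq P_q\preceq\Pi$. If $q\ge2\sqrt\chi$, then $P_q\succeq\frac12\Pi$, and hence $P_q^2\succeq\frac12P_q$.
\end{lemma}
All proofs are in the appendix.

\section{An Accelerated Fully-Decentralized Design}
The agents keep three guesses: $\beta$ for $L$, $\alpha$ for $\mu$, and $q$ for $\sqrt\chi$. They also keep a regularization weight $\sigma$, which tends to zero and measures the accuracy achieved. The work is divided into \emph{trials}. Each trial either lowers $\sigma$ or corrects one guess. We aim for three properties:
\begin{itemize}
\item[\bf (c1)] An accepted trial makes certified progress, even if the guesses are wrong.
\item[\bf (c2)] A rejected trial identifies a guess that is actually wrong.
\item[\bf (c3)] Network-wide decisions are rare.
\end{itemize}
For the moment, suppose that a \emph{coordinator} offers three services and gives all agents the same answer:
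\begin{itemize}
\item \texttt{Max} takes scalars $v_i$ and returns $\max_iv_i$;
\item \texttt{Mean} takes scalars $v_i\ge0$ and returns some $\widehat v\in[\bar v,2\bar v]$;
\item \texttt{Agree} takes $\X$ and returns some $z$ with $\|\X-\Z\|^2\le2\|\Pi\X\|^2$.
\end{itemize}
One \emph{request} may contain one \texttt{Max}, two \texttt{Mean}s and one \texttt{Agree}. Property (c3) will allow us to remove the coordinator.

\smallskip
\textbf{A computable certificate:} The state between trials is a triple $(z,\X,\Y)$. Here $z$ is the common output, $\X$ holds the local primal variables, and $\Y$ holds the multipliers, with $1^\top\Y=0$. Its residual is
\begin{equation}\label{eq:E}
E_{\sigma,\alpha}(z,\X,\Y):=\|\nabla F(\X)+\sigma(\X-\Xin)+\Y\|^2+\alpha D_F(\Z,\X)+\alpha^2\|\Z-\X\|^2.
\end{equation}
This is an average of nonnegative local quantities, so \texttt{Mean} can estimate it. The next bound involves none of $L$, $\mu$ and $\chi$, and will give (c1).
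\begin{lemma}\label{lem:cert}
If $0<\sigma\le\alpha$ and $1^\top\Y=0$, then
\[
f(z)-f^\star+\frac\sigma2\|z-\xin\|^2\le\frac\sigma2R^2+\frac1\sigma E_{\sigma,\alpha}(z,\X,\Y).
\]
\end{lemma}

\textbf{Primal and dual updates:} A trial has a target weight $\sigma^+$ with $0<\sigma^+\le\alpha\le\beta$. Let $P:=P_q$, $h_i:=f_i+\frac{\sigma^+}2\|\cdot-\xin\|^2$ and $H(\X):=\frac1m\sum_ih_i(x_i)$. Starting from $(\X^0,\Y^0):=(\X,\Y)$, \emph{epoch} $j=0,1,\dots$ computes an approximate minimizer $\X^{j+1}$ of $\Phi_j$ and updates the multipliers:
\begin{equation}\label{eq:alm}
\Phi_j(\bU):=H(\bU)+\ip{\Y^j}{\bU}+\frac\beta2\|\bU\|_P^2,\qquad \Y^{j+1}:=\Y^j+\beta P\X^{j+1}.
\end{equation}
This preserves $1^\top\Y^j=0$. To define $\X^{j+1}$, let $K:=\lceil60\sqrt{\beta/\alpha}\,\rceil$, $\eta_K:=4$, $b_0:=b_K:=0$, and
\[
\eta_k:=1+\sqrt{\eta_{k+1}^2-\eta_{k+1}+1},\qquad b_k:=\frac{\eta_{k+1}-1}{\eta_k},\qquad k=K-1,\dots,1.
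\]
Let $\bU^{-1}=\bU^0$ be $\Z$ if $j=0$, and $\X^j$ otherwise. For $k=0,\dots,K$, compute
\begin{equation}\label{eq:inner}
\bV^k=\bU^k+b_k(\bU^k-\bU^{k-1}),\qquad \bU^{k+1}=\bV^k-\frac1{2\beta}\nabla\Phi_j(\bV^k),
\end{equation}
and set $\X^{j+1}:=\bU^K=\bV^K$. An epoch costs $(K+1)q$ rounds and $\cO(K)$ oracle calls.

\smallskip
\textbf{Local tests:} For a pair of matrices, each agent $i$ can check the following conditions on its own rows $(u,v)$, without communicating:
\begin{gather}
D_{h_i}(u,v)\le\frac\beta2\|u-v\|^2,\qquad \|\nabla h_i(u)-\nabla h_i(v)\|^2\le\beta\ip{\nabla h_i(u)-\nabla h_i(v)}{u-v};\tag{U}\label{eq:U}\\
D_{h_i}(u,v)\ge\frac\alpha2\|u-v\|^2.\tag{L}\label{eq:L}
\end{gather}
In epoch $j$, the agents test \eqref{eq:U} on $(\bU^{k+1},\bV^k)$ for $k=0,\dots,K$. They then test \eqref{eq:U} and \eqref{eq:L} on $(\X^{j+1},\X^j)$. The tests of a trial are numbered in the order of execution. A test \emph{passes} if it holds at every agent.

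\begin{lemma}\label{lem:inner}
If the tests on $(\bU^{k+1},\bV^k)$ pass for $k=0,\dots,K$, then
\[
\|\nabla\Phi_j(\X^{j+1})\|^2\le\frac\alpha9\big(\Phi_j(\bU^0)-\Phi_j(\X^{j+1})\big).
\]
\end{lemma}
The right-hand side is the decrease actually achieved, and does not involve a minimizer. This leads to a Lyapunov function that does not refer to $x^\star$. Let
\[
\bG^j:=\nabla H(\X^j)+\Y^j,\qquad \Lambda_j:=2\|\bG^j\|^2+\frac{\alpha\beta}2\|\X^j\|_P^2,\qquad E^-:=E_{\sigma^+,\alpha}(z,\X,\Y).
\]
\begin{lemma}\label{lem:alm}
Suppose that all tests of epoch $j$ pass. {\bf (a)} If $j=0$, then $\Lambda_1\le E^-$. {\bf (b)} If $j\ge1$, then $\Lambda_{j+1}\le\Lambda_j$. {\bf (c)} If $j\ge1$ and $q\ge2\sqrt\chi$, then $\Lambda_{j+1}\le\frac89\Lambda_j$.
\end{lemma}
Thus, if every test passes and the residual still fails to contract, $q$ must be too small. This gives (c2). Algorithm~\ref{alg:main} collects the steps.

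\begin{algorithm}[ht]
\caption{Adaptive method of multipliers (the output is the current $z$)}\label{alg:main}
\smallskip
\textbf{Data:} The point $\xin$. Let $e_1$ be the first coordinate vector.\smallskip

\texttt{(S.0) Initialization:} Request $\beta_0:=\texttt{Max}\big(\|\nabla f_i(\xin+e_1)-\nabla f_i(\xin)\|\big)$, and replace it by $1$ if it is zero. Set $\alpha=\beta=\sigma=\beta_0$, $q=1$ and $(z,\X,\Y)=(\xin,\Xin,0)$.\smallskip

\texttt{(S.1) Length of the trial:} Set
\[
\ell:=\log_2\frac{4\alpha}\sigma,\qquad S:=\Big\lceil\frac{\ell}{\log_2^2(2q)}\Big\rceil,\qquad \sigma^+:=2^{-S}\sigma,\qquad n:=61+18S.
\]
\texttt{(S.2) Primal and dual updates:} Run epochs $j=0,\dots,n-1$ of \eqref{eq:alm}--\eqref{eq:inner}, with their tests.\smallskip

\texttt{(S.3) Candidate output:} Request $z^+:=\texttt{Agree}(\X^n)$, and test \eqref{eq:U} on $(\Z^+,\X^n)$.\smallskip

\texttt{(S.4) Evaluation:} In one request, obtain \texttt{Mean} estimates $\widehat E^-$ of $E^-$ and $\widehat E^+$ of $E^+:=E_{\sigma^+,\alpha}(z^+,\X^n,\Y^n)$, and find the first failed test. For the latter, each agent submits to \texttt{Max} the reciprocal of the number of its own first failure, or $0$ if it has none.\smallskip

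\texttt{(S.5) Decision:} Apply the first rule that fits, and go to \texttt{(S.1)}.
\begin{itemize}\setlength\itemsep{0pt}
\item If the first failed test is of type \eqref{eq:U}, set $\beta\leftarrow2\beta$.
\item If it is of type \eqref{eq:L}, set $\alpha\leftarrow\alpha/2$.
\item If $\widehat E^+>2^{-3S-5}\widehat E^-$, set $q\leftarrow2q$.
\item Otherwise accept the trial: $(z,\X,\Y,\sigma)\leftarrow(z^+,\X^n,\Y^n,\sigma^+)$.
\end{itemize}
\end{algorithm}

The integer $\ell$ starts at $2$. It grows by $S$ at an acceptance and drops by one when $\alpha$ is halved. If $\ell=1$, then $\sigma^+=\alpha$, and \eqref{eq:L} holds by convexity. Hence every trial has
\begin{equation}\label{eq:inv}
1\le S\le\ell,\qquad \sigma^+\le\sigma/2\le\alpha\le\beta_0\le\beta.
\end{equation}
Taking $S$ proportional to $\ell$ makes successful trials grow geometrically in length. The divisor $\log_2^2(2q)$ makes the oracle calls lost to wrong values of $q$ summable. The result is (c3).
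\begin{lemma}\label{lem:requests}
If Algorithm~\ref{alg:main} has used $N$ rounds by the end of some trial, then it has made at most $8\log_2^3N$ requests by then.
\end{lemma}

\textbf{Removing the coordinator:} Requests are answered in periodic \emph{meetings}. For an integer horizon $T\ge1$, let $p:=\lceil\log_2(2T)\rceil$ and
\[
Q_T:=\prod_{k=0}^{p-1}(I-P_{2^k})^{\lfloor T/(p2^k)\rfloor}.
\]
This matrix preserves averages and takes at most $T$ rounds to apply. It divides these rounds among all dyadic guesses of $\sqrt\chi$. A round of \emph{max-consensus} replaces each agent's value by the largest among its own and its neighbors' values; vectors are compared lexicographically.

The procedure $\texttt{Summary}(\bV)$ has three phases of $T$ rounds each. It computes $\widetilde\bV=Q_T\bV$. It runs max-consensus on the rows $\tilde v_i$, which leaves a value $\widehat v_i$ at agent $i$. Finally, it runs max-consensus on the numbers $\|\tilde v_i-\widehat v_i\|$, which leaves a radius at each agent. Algorithm~\ref{alg:dec} uses this procedure to implement the three services.

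\begin{algorithm}[ht]
\caption{Fully decentralized execution of Algorithm~\ref{alg:main}}\label{alg:dec}
\smallskip
\textbf{Data:} A round counter $t$, initially $2$; one alarm bit per agent, initially $0$.\smallskip

Repeat the following \emph{frame}. It has $8T$ rounds, where $T=T(t):=\lceil t/(128\log_2^3t)\rceil$ is evaluated at the start of the frame.\smallskip

\texttt{(F.1) Work} ($T$ rounds): Each agent continues Algorithm~\ref{alg:main} from where it stopped. On reaching a request, it waits.\smallskip

\texttt{(F.2) Meeting} ($6T$ rounds): Each agent takes the inputs of its pending request, with zeros for absent inputs. Run \texttt{Summary} on the \texttt{Agree} input $\X$, obtaining a value $z$ and a radius $r$. Then run, in parallel:
\begin{itemize}\setlength\itemsep{0pt}
\item \texttt{Summary} on the two \texttt{Mean} inputs and on $s_i:=\|x_i-z\|^2$, obtaining a value $\widehat v$ and a radius $r_v$ for each of these three inputs $v$;
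\item $T$ rounds of max-consensus on the \texttt{Max} input and on the alarm bits.
\end{itemize}
Call the outputs \emph{sharp} if $r^2\le\widehat s/4$ and $r_v\le\widehat v/2$ for the three scalar inputs.\smallskip

\texttt{(F.3) Validation} (one round, padded to $T$): Each agent sets its alarm bit to $1$ if any of its outputs from \texttt{(F.2)} differs from a neighbor's, and to $0$ otherwise. If the max-consensus on the old alarm bits gave it the value $1$, it restarts Algorithm~\ref{alg:main} from \texttt{(S.0)}. Otherwise, if its outputs are sharp, it takes them as the answer to its pending request, if it has one.
\smallskip
\end{algorithm}

In early frames the agents may disagree and fall out of step. An agent that cannot execute an instruction of Algorithm~\ref{alg:main}, because a message is missing or \eqref{eq:inv} fails, idles in \texttt{(F.1)} until it restarts. It still attends every meeting. This initial phase is short.
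\begin{lemma}\label{lem:sim}
{\bf (a)} Within $\cO(\dG\log^3(2\dG))$ rounds and oracle calls, all agents simultaneously start Algorithm~\ref{alg:main} for the last time. In this \emph{final run}, every answer they accept meets the specification of the coordinator. {\bf (b)} If the final run has used $N$ rounds of work by the end of a trial, then that trial ends within $\cO(N+\tau\log^4\tau)$ rounds of Algorithm~\ref{alg:dec}.
\end{lemma}

\section{Convergence Analysis}
From now on, all quantities refer to the final run. Set
\[
\rho:=\|\nabla F(\Xin)\|/\beta_0,\qquad R_0^2:=R^2+\rho^2.
\]
We first record that $\sigma$ measures the accuracy.
\begin{lemma}\label{lem:acc}
At all times, $f(z)-f^\star\le\sigma R^2+\sigma^2\rho^2/\beta_0\le\sigma R_0^2$.
\end{lemma}
Whatever is computed after the first failed test of a trial is discarded. Call a point \emph{relevant} if it is $\xin$, $\xin+e_1$ or $x^\star$, or if it occurs in a test not preceded by a failed test of the same trial. Every output $z$ is relevant.
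\begin{lemma}\label{lem:bounded}
The set of relevant points is bounded.
\end{lemma}
Fix an open convex set $\Omega$ that contains the relevant points, and constants $0\le\mu\le L<\infty$ such that every $f_i$ is $L$-smooth and $\mu$-strongly convex on $\Omega$. Such a choice exists by Lemma~\ref{lem:bounded}. Under the global assumptions of \cite{KCSG25}, one may take $\Omega=\R^d$. Step \texttt{(S.0)} gives
\[
\mu\le\beta_0\le L,
\]
except when the default $\beta_0=1$ is used. In that case $\mu=0$, and we replace $L$ by $\max\{L,1\}$. The guesses never overshoot by more than a constant factor.
\begin{lemma}\label{lem:guess}
At all times, $\beta\le4L$, $\alpha\ge(\mu+\sigma)/4$ and $q\le4\sqrt\chi$.
\end{lemma}
Adding up the costs of the trials gives one bound for both convexity regimes.
\begin{lemma}\label{lem:cost}
Let $\bar\sigma\in(0,\beta_0]$, $\nu:=\mu+\bar\sigma$ and $\mathcal C:=\sqrt{L/\nu}\,\log_2(2\nu/\bar\sigma)$. Algorithm~\ref{alg:main} reaches $\sigma\le\bar\sigma$ after $\cO(\sqrt\chi\,\mathcal C)$ rounds of work and $\cO(\mathcal C+\sqrt{L/\nu}\,\log(2\chi))$ oracle calls per agent. The trials that do not double $q$ use only $\cO(\mathcal C)$ of these calls.
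\end{lemma}

\subsection{The case of strongly convex $f_i$}
Our main result is the following.
\begin{theorem}\label{thm:sc}
Let Assumptions~\ref{ass:f} and~\ref{ass:G} hold, let $\mu>0$ and $\kappa:=L/\mu$, and let $0<\eps\le R_0^2/2$. There is a round $N_\eps$ from which on all agents running Algorithm~\ref{alg:dec} have the same output $z$, with $\|z-x^\star\|^2\le\eps$. This round, and the number $M_\eps$ of oracle calls per agent made until then, satisfy
\begin{align}
N_\eps&=\cO\Big(\sqrt{\kappa\chi}\,\log\frac{R_0^2}\eps+\tau\log^4\tau\Big),\label{eq:N}\\
M_\eps&=\cO\Big(\sqrt\kappa\,\log\frac{\chi R_0^2}\eps+\dG\log^3(2\dG)\Big).\label{eq:M}
\end{align}
\end{theorem}
The coefficients of $\log(1/\eps)$ are $\sqrt{\kappa\chi}$ and $\sqrt\kappa$, with no logarithmic factor. They match the two lower bounds of \cite{Scaman17} simultaneously. Both coefficients are $\kappa\chi\log\dG$ in \eqref{eq:old} and $\kappa\chi$ in \cite{CKS26b}. Moreover, the additive term in \eqref{eq:N} does not depend on the losses, whereas the one in \eqref{eq:old} is $\kappa\chi\dG\log\dG$. The algorithm does not use $\eps$.

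\subsection{The case of (nonstrongly) convex $f_i$}
No change to the algorithm is needed when $\mu=0$.
\begin{theorem}\label{thm:cvx}
Let Assumptions~\ref{ass:f} and~\ref{ass:G} hold, let $0<\eps\le\beta_0R_0^2$, and set
\[
K_\eps:=\sqrt{\frac{LR^2}\eps}+\Big(\frac{L^2\rho^2}{\beta_0\,\eps}\Big)^{1/4}.
\]
There is a round $N_\eps$ from which on all agents running Algorithm~\ref{alg:dec} have the same output $z$, with $f(z)-f^\star\le\eps$. With $M_\eps$ as above,
\[
N_\eps=\cO\big(\sqrt\chi\,K_\eps+\tau\log^4\tau\big),\qquad M_\eps=\cO\big(K_\eps\log(2\chi)+\dG\log^3(2\dG)\big).
\]
Also $M_\eps\le\cO(K_\eps)+M'$, where $M'<\infty$ depends on the instance but not on $\eps$.
\end{theorem}
The leading term of $N_\eps$ is $\sqrt{\chi LR^2/\eps}$, the optimal order \cite{Scaman19,Xu20}. No boundedness assumption or safeguard is required. The oracle count has the optimal order as $\eps\to0$ on each instance. The uniform bound on it, however, has an extra factor $\log(2\chi)$, and we do not know whether this factor can be removed.

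\subsection{On the dependence on the diameter}
The oracle complexity of the tuned method in \cite{Kovalev20} has no term linear in $\dG$. The next result shows that this term is a real cost of not knowing the network. Consider any deterministic algorithm in which all agents run one program, and each sees only its own oracle and the multiset of (weight, message) pairs it receives. Let $\xin=0$. Let $\mathcal F_d$ be the class of $1$-strongly convex, $9$-smooth functions on $\R^d$ whose minimizer lies in the unit ball. Give all cycles, including the triangle, the weights $1/3$.

\begin{proposition}\label{prop:lb}
Suppose that there are $C,c,t_0>0$ with the following property: for all $d$ and $h\in\mathcal F_d$, if the three agents of a triangle hold $h$, then their outputs after $t\ge t_0$ rounds are within $Ce^{-ct}$ of its minimizer. Then there is $c'>0$ such that, for all large $m\equiv2\pmod4$, some instance on the $m$-cycle with $\kappa\le9$ and $R\le10$ has an agent that makes at least $c'\dG$ oracle calls and afterwards still has an output at distance at least $1$ from $x^\star$.
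\end{proposition}
Algorithm~\ref{alg:dec} satisfies the hypothesis, as does any such algorithm with a dimension-free linear rate. Thus the last term in \eqref{eq:M} is optimal up to the factor $\log^3(2\dG)$.

\smallskip
\textbf{On the scope of the results:} Our bounds concern complexity in exact arithmetic. The absolute constants are large, and we report no experiments, so we make no claim that the method is faster in practice than the single-loop schemes of \cite{KCSG25,CKS26b}. Unlike theirs, our stepsize never increases. We also do not treat the nonsmooth terms and constraints allowed in \cite{CKS26a,XAG25}.

\appendix
\section{Analysis of One Trial}

\subsection{Proof of Lemma~\ref{lem:gossip}}
The polynomial $\varphi_q$ is a convex combination of $C_0,\dots,C_q$. Hence $\varphi_q(1)=1$ and $\varphi_q\le1$ on $[-1,1]$. For $w=\cos\vartheta\ne1$, Fej\'er's identity gives
\[
\varphi_q(w)=\frac{1-\cos((q+1)\vartheta)}{(q+1)^2(1-w)}.
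\]
So $0\le\varphi_q(w)\le2\chi/(q+1)^2$ on $[-1,\lambda_2(W)]$. Apply these bounds to the eigenvalues of $W$.\qed

\subsection{Proof of Lemma~\ref{lem:cert}}
Let $\bG:=\nabla F(\X)+\sigma(\X-\Xin)+\Y$. By convexity and $\ip\Y{\Z-\X^\star}=0$,
\begin{align*}
f(z)-f^\star&\le D_F(\Z,\X)+\ip{\nabla F(\X)}{\Z-\X^\star}\\
&=D_F(\Z,\X)+\ip{\bG+\sigma(\Z-\X)}{\Z-\X^\star}-\sigma\ip{z-\xin}{z-x^\star}.
\end{align*}
The middle term is at most $\|\bG\|^2/\sigma+\sigma\|\Z-\X\|^2+\frac\sigma2\|z-x^\star\|^2$. The last term equals $\frac\sigma2(R^2-\|z-\xin\|^2-\|z-x^\star\|^2)$. Add them and use $\sigma\le\alpha$.\qed

\subsection{Proof of Lemma~\ref{lem:inner}}
We follow the potential argument of \cite{LPR21}, and give it in full to show that it uses only convexity and the tested inequalities.

Let $\phi:=\Phi_j/(2\beta)$. If the test on $(\bU^{k+1},\bV^k)$ passes, then $D_\phi(\bU^{k+1},\bV^k)\le\frac12\|\bU^{k+1}-\bV^k\|^2$, because $P\preceq I$. With convexity this gives, for every $\bU$,
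\begin{equation}\label{eq:prox}
\phi(\bU^{k+1})-\phi(\bU)\le\tfrac12\|\bV^k-\bU\|^2-\tfrac12\|\bU^{k+1}-\bU\|^2.
\end{equation}
Write $\bD^k:=\bU^k-\bU^{k-1}$, $\bB^k:=\bU^k-\bU^{K+1}$ and $\delta_k:=\phi(\bU^k)-\phi(\bU^{K+1})$. Taking $\bU=\bU^k$ and $\bU=\bU^{K+1}$ in \eqref{eq:prox} yields
\begin{align}
\delta_{k+1}-\delta_k&\le\tfrac12b_k^2\|\bD^k\|^2-\tfrac12\|\bD^{k+1}\|^2,\label{eq:i1}\\
\delta_{k+1}&\le b_k\ip{\bB^k}{\bD^k}+\tfrac12b_k^2\|\bD^k\|^2-\ip{\bB^{k+1}}{\bD^{k+1}}+\tfrac12\|\bD^{k+1}\|^2.\label{eq:i2}
\end{align}
Set $A_K:=1$, and $a_k:=A_k/\eta_k$, $A_{k-1}:=A_k-a_k$ for $k=K,\dots,1$. For $1\le k<K$, the definition of $\eta_k$ gives
\begin{equation}\label{eq:eta}
\eta_k(\eta_k-2)=\eta_{k+1}(\eta_{k+1}-1),\qquad \eta_k\ge\eta_{k+1}+\tfrac12.
\end{equation}
Therefore $b_k\in[0,1]$, $a_{k+1}b_k=a_k$ and $A_{k+1}b_k^2=A_k-2a_k$. Define $\Psi_0:=A_0\delta_0$ and
\[
\Psi_k:=A_k\delta_k+a_k\ip{\bB^k}{\bD^k}+\tfrac12(A_k-2a_k)\|\bD^k\|^2,\qquad 1\le k\le K.
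\]
Multiply \eqref{eq:i1} by $A_k$ and \eqref{eq:i2} by $a_{k+1}$, and add. Since $\bD^0=0$, this shows $\Psi_{k+1}\le\Psi_k$ for $0\le k<K$. Thus
\[
A_0\delta_0\ge\Psi_K=\delta_K+\tfrac14\ip{\bB^K}{\bD^K}+\tfrac14\|\bD^K\|^2\ge\delta_K-\tfrac1{16}\|\bB^K\|^2.
\]
As $b_K=0$, we have $\bB^K=\nabla\phi(\bU^K)$, and \eqref{eq:i1} with $k=K$ gives $\delta_K\ge\frac12\|\bB^K\|^2$. Consequently,
\begin{equation}\label{eq:i3}
\Big(\frac{1-A_0}2-\frac1{16}\Big)\|\nabla\phi(\bU^K)\|^2\le A_0\big(\phi(\bU^0)-\phi(\bU^K)\big).
\end{equation}
It remains to bound $A_0=\prod_{k=1}^K(1-1/\eta_k)$. By \eqref{eq:eta}, $\eta_{K-i}\ge4+i/2$, and the first product below telescopes:
\[
A_0=\prod_{k=1}^K\frac{\eta_k(\eta_k-2)}{\eta_k(\eta_k-1)}\ \prod_{k=1}^K\Big(1+\frac1{\eta_k(\eta_k-2)}\Big)\le\frac8{\eta_1(\eta_1-1)}\exp\Big(\sum_{i\ge0}\frac4{(i+4)(i+8)}\Big).
\]
The sum equals $\frac14+\frac15+\frac16+\frac17<0.76$, and $\eta_1-1\ge K/2$. So $A_0\le70/K^2<1/50$, and the coefficient on the left of \eqref{eq:i3} exceeds $0.35$. Rescaling gives
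\[
\|\nabla\Phi_j(\bU^K)\|^2\le\frac{400\beta}{K^2}\big(\Phi_j(\bU^0)-\Phi_j(\bU^K)\big),
\]
and $400\beta/K^2\le\alpha/9$.\qed

\subsection{Proof of Lemma~\ref{lem:alm}}
Let $g_j:=\|\bG^j\|^2/\alpha$, $c_j:=\frac\beta2\|\X^j\|_P^2$ and $\Delta:=\X^{j+1}-\X^j$. Then $\Lambda_j=\alpha(2g_j+c_j)$ and $\bG^{j+1}=\nabla\Phi_j(\X^{j+1})$. After subtracting a constant from $\Phi_j$, we may write
\begin{equation}\label{eq:Phi}
\Phi_j(\bU)=\ip{\bG^j}{\bU-\X^j}+D_H(\bU,\X^j)+\frac\beta2\|\bU\|_P^2.
\end{equation}
Test \eqref{eq:L} gives $\Phi_j(\X^{j+1})\ge\ip{\bG^j}\Delta+\frac\alpha2\|\Delta\|^2+c_{j+1}\ge c_{j+1}-g_j/2$. By Lemma~\ref{lem:inner},
\begin{equation}\label{eq:a0}
9g_{j+1}+c_{j+1}\le g_j/2+\Phi_j(\bU^0).
\end{equation}

(a) Here $\bU^0=\Z$ and $P\Z=0$. Young's inequality and $\sigma^+\le\alpha$ give $\Phi_0(\Z)\le g_0/2+D_F(\Z,\X)+\alpha\|\Z-\X\|^2$. So the right side of \eqref{eq:a0} is at most $E^-/\alpha$.

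(b) Here $\Phi_j(\bU^0)=c_j$, and the claim follows from
\begin{equation}\label{eq:a1}
9g_{j+1}+c_{j+1}\le g_j/2+c_j.
\end{equation}

(c) Let
\[
\Gamma:=\nabla H(\X^{j+1})-\nabla H(\X^j)=\bG^{j+1}-\bG^j-\beta P\X^{j+1},\quad s:=\ip\Gamma\Delta,\quad w:=\frac{\|\bG^{j+1}-\bG^j\|^2}\alpha.
\]
Convexity and \eqref{eq:L} give $s\ge D_H(\X^{j+1},\X^j)\ge\frac\alpha2\|\Delta\|^2$. Convexity of $\|\cdot\|_P^2$ gives $\beta\ip{P\X^{j+1}}\Delta\ge c_{j+1}-c_j$. Hence
\[
s\le w+\frac\alpha4\|\Delta\|^2+c_j-c_{j+1},\qquad\text{so}\qquad s\le2w+2(c_j-c_{j+1}).
\]
Test \eqref{eq:U} gives $\|\Gamma\|^2\le\beta s$. Using $P^2\succeq P/2$ and $\alpha\le\beta$,
\[
c_{j+1}\le\beta\|P\X^{j+1}\|^2=\frac1\beta\|\bG^{j+1}-\bG^j-\Gamma\|^2\le2w+2s\le6w+4(c_j-c_{j+1}).
\]
Since $w\le2g_j+2g_{j+1}$, we obtain $5c_{j+1}\le12g_j+12g_{j+1}+4c_j$. Adding four times \eqref{eq:a1} yields $24g_{j+1}+9c_{j+1}\le14g_j+8c_j$. Therefore $9\Lambda_{j+1}\le8\Lambda_j$.\qed

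\section{Analysis of Algorithm~\ref{alg:main}}
The proofs in this appendix hold for any answers that meet the specification of the coordinator.

\subsection{Proof of Lemma~\ref{lem:requests}}
Let $p:=\log_2N$, and let $\alpha,\beta,q,\ell,S$ be the parameters of the last trial. That trial alone uses $(61+18S)(K+1)q\le N$ rounds. Hence $p\ge12$, $\log_2(\beta/\alpha)\le2p$ and $\log_2(2q)\le p$. Also $\ell\le S\log_2^2(2q)\le4Sq\le N$.

The number of earlier rejections is $\log_2(\beta/\alpha)+\log_2q\le3p$. Each earlier acceptance multiplied $\ell$ by at least $1+p^{-2}\ge2^{1/p^2}$. Each of the at most $2p$ halvings of $\alpha$ divided $\ell$ by at most $2$. Since $\ell\le2^p$, there were at most $3p^3$ earlier acceptances. Each trial makes two requests and \texttt{(S.0)} makes one, so the total is at most $2(3p^3+3p+1)+1\le8p^3$.\qed

\subsection{Proof of Lemma~\ref{lem:acc}}
Let $\alpha'$ be the value of $\alpha$ when the current state was accepted or initialized. Then $\alpha'\ge\max\{\alpha,\sigma\}$. Let $E:=E_{\sigma,\alpha'}(z,\X,\Y)$. By Lemma~\ref{lem:cert}, it suffices to prove
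\begin{equation}\label{eq:Einv}
E\le\tfrac12\sigma^2R^2+\sigma^3\rho^2/\beta_0.
\end{equation}
Initially $\sigma=\beta_0$ and $E=\beta_0^2\rho^2$, so \eqref{eq:Einv} holds. For any state, Lemma~\ref{lem:cert} and \eqref{eq:E} give
\begin{equation}\label{eq:dist}
\sigma^2\|z-\xin\|^2\le\sigma^2R^2+2E,\qquad \sigma^2\|\Z-\X\|^2\le E.
\end{equation}
So every trial that starts from this state has
\begin{equation}\label{eq:Eminus}
E^-\le2E+2\sigma^2\|\X-\Xin\|^2\le14E+4\sigma^2R^2.
\end{equation}
If the trial is accepted, then $E^+\le\widehat E^+\le2^{-3S-4}E^-$. By \eqref{eq:Eminus} and the induction hypothesis,
\[
E^+\le8^{-S}\big(\tfrac34\sigma^2R^2+\sigma^3\rho^2/\beta_0\big)\le\tfrac12(\sigma^+)^2R^2+(\sigma^+)^3\rho^2/\beta_0.
\]
This is \eqref{eq:Einv} for the new state.\qed

\subsection{Proof of Lemma~\ref{lem:bounded}}
Fix a trial. By \eqref{eq:Einv}--\eqref{eq:Eminus}, $\Z$ and $\X$ are within $\cO(R_0)$ of $\Xin$, and $E^-\le18\sigma^2R_0^2$. Thus $\xi:=\sqrt{E^-}/\alpha=\cO(2^{-\ell}R_0)$. Since $n\le79\ell$, we have $n\xi=\cO(R_0)$.

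Consider an epoch $j$ not preceded by a failed test. By the definition of $E^-$ and Lemma~\ref{lem:alm}(a,b), $\|\bG^j\|\le\alpha\xi$, and the last two terms of \eqref{eq:Phi} at $\bU^0$ sum to at most $\alpha\xi^2$. Call $\bU^k$ \emph{verified} if the tests on $(\bU^1,\bV^0),\dots,(\bU^k,\bV^{k-1})$ pass. For a verified $\bU^k$, sum \eqref{eq:i1} over the preceding steps, where all momentum coefficients lie in $[0,1]$. With \eqref{eq:Phi}, this gives
\[
\beta\|\bD^k\|^2\le\Phi_j(\bU^0)-\Phi_j(\bU^k)\le\alpha\xi^2+\alpha\xi\|\bU^k-\bU^0\|.
\]
Let $\zeta$ be the largest value of $\|\bU^k-\bU^0\|$ among verified iterates. Then
\[
\zeta^2\le(K+1)^2\frac\alpha\beta(\xi^2+\xi\zeta)\le62^2(\xi^2+\xi\zeta),
\]
so $\zeta=\cO(\xi)$. Summing over the epochs, every verified $\bU^k$, and the point $\bV^k$ formed from it, is within $\cO(R_0)$ of $\Xin$. If no test in \texttt{(S.2)} fails, the same holds for $\Z^+$, because $\|\Z^+-\X^n\|^2\le2\|\Pi\X^n\|^2\le2\|\X^n-\Xin\|^2$.

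The only remaining relevant points of the trial are the rows of $\bU^{k+1}$ in a first failed test. There
\[
\bV^k-\bU^{k+1}=\frac{\bG^j+\nabla H(\bV^k)-\nabla H(\X^j)}{2\beta}+\frac12P(\bV^k-\Xin).
\]
This is bounded uniformly over the trials, since $\nabla F$ is bounded on bounded sets, $\|\bG^j\|\le\alpha\xi$, and $\sigma^+\le\alpha\le\beta_0\le\beta$.\qed

\subsection{Proof of Lemma~\ref{lem:guess}}
The first failed test of a trial involves only points of $\Omega$. On $\Omega$, each $h_i$ is $2L$-smooth and $\mu$-strongly convex. We use the Baillon--Haddad theorem for open convex sets \cite{PV21}: if a convex function $h$ has an $L'$-Lipschitz gradient on such a set, then $\|\nabla h(u)-\nabla h(v)\|^2\le L'\ip{\nabla h(u)-\nabla h(v)}{u-v}$ there. Together with the descent lemma, it shows that $\beta$ is doubled only if $\beta<2L$. Likewise, $\alpha$ is halved only if $\alpha>\mu$. With \eqref{eq:inv}, we get $\beta\le4L$ and $\alpha\ge\max\{\mu,\sigma\}/2\ge(\mu+\sigma)/4$.

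Now suppose that all tests of a trial pass and $q\ge2\sqrt\chi$. Then $\|\Z^+-\X^n\|^2\le2\|\Pi\X^n\|^2\le4\|\X^n\|_P^2$. By the test in \texttt{(S.3)} and $D_F\le D_H$,
\[
E^+\le\|\bG^n\|^2+\tfrac32\alpha\beta\|\Z^+-\X^n\|^2\le12\Lambda_n.
\]
We have $(8/9)^6<1/2$ and $n-1=6(10+3S)$. Lemma~\ref{lem:alm} therefore gives
\[
\widehat E^+\le24\cdot2^{-10-3S}E^-\le2^{-3S-5}\widehat E^-,
\]
and the trial is accepted. So $q$ is doubled only if $q<2\sqrt\chi$.\qed

\subsection{Proof of Lemma~\ref{lem:cost}}
Define the \emph{weight} of a trial as $S\sqrt{\beta/\alpha}$. Up to absolute constants, its oracle calls are bounded by its weight, and its rounds by $\sqrt\chi$ times its weight.

Consider the trials that start with $\sigma>\bar\sigma$. They have $\alpha\ge\nu/4$ and $S\le\ell\le\bar\ell(\alpha):=\log_2(4\alpha/\bar\sigma)$. Let $\psi(\alpha):=\sqrt{L/\alpha}\;\bar\ell(\alpha)$. The values of $\alpha$ lie on a geometric grid of ratio $2$, so
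\begin{equation}\label{eq:psi}
\sum_{\alpha\ge\nu/4}\psi(\alpha)\le\sqrt{\frac{4L}\nu}\,\sum_{i\ge0}2^{-i/2}\Big(i+\log_2\frac{2\nu}{\bar\sigma}\Big)=\cO(\mathcal C).
\end{equation}
We treat the four outcomes in turn.

\emph{Acceptances.} While $\alpha$ is fixed, each acceptance raises $\ell$ by $S$, and $\ell$ ends at most at $2\bar\ell(\alpha)$. Their weights thus sum to at most $4\psi(\alpha)$ for each $\alpha$, and to $\cO(\mathcal C)$ in all.

\emph{Halvings of $\alpha$.} There is at most one for each value of $\alpha$, of weight at most $2\psi(\alpha)$. The total is $\cO(\mathcal C)$.

\emph{Doublings of $\beta$.} There is at most one for each value of $\beta\le4L$, of weight at most $\sqrt{\beta/L}\,\psi(\alpha)=\cO(\sqrt{\beta/L}\;\mathcal C)$. This geometric series sums to $\cO(\mathcal C)$.

\emph{Doublings of $q$.} There is at most one for each value of $k:=\log_2(2q)\le\log_2(8\sqrt\chi)$. It has $S\le1+\ell/k^2$, so its weight is $\cO(\sqrt{L/\nu}+\mathcal C/k^2)$. The total is $\cO(\sqrt{L/\nu}\,\log(2\chi)+\mathcal C)$.

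Every weight is at least $1$. So there are finitely many such trials, and after them $\sigma\le\bar\sigma$.\qed

\section{Proof of Lemma~\ref{lem:sim}}
The function $T(t)$ is nondecreasing, since it equals $1$ on $[2,e^3]$ and $t/\log_2^3t$ increases afterwards. A frame multiplies $t$ by at most an absolute constant. All agents use the same $T$, so the meetings are carried out correctly whatever happens in \texttt{(F.1)}. Call a meeting \emph{clean} if no alarm bit is set to $1$ in the validation that follows it.

\emph{Step 1: clean meetings with sharp outputs give valid answers.} In a clean meeting, each max-consensus ends with equal values across every edge, and hence at all agents. An agent holding the largest input never changes its value, so the common value is the true maximum. Since $Q_T$ preserves averages, $\bar v\in[\widehat v-r_v,\widehat v]$ for each scalar input, and $\|z-\bar x\|\le r$. Sharpness then gives $\widehat v\in[\bar v,2\bar v]$. It also gives $\|z-\bar x\|^2\le\widehat s/4\le\bar s/2$. As
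\[
\bar s=\|\X-\Z\|^2=\|\Pi\X\|^2+\|z-\bar x\|^2,
\]
we conclude that $\|\X-\Z\|^2\le2\|\Pi\X\|^2$.

\emph{Step 2: proof of (a).} Every meeting with $T\ge\dG$ is clean. If all meetings are clean, no agent ever restarts. Otherwise, the last unclean meeting has $T(t)<\dG$, so $t=\cO(\dG\log^3(2\dG))$. The next meeting is clean and begins with some alarm bit equal to $1$. All agents therefore restart together, and all alarm bits stay $0$ from then on. By Step~1, the answers accepted afterwards are common and valid. An agent makes $\cO(1)$ oracle calls per round, which bounds the calls made before the final run.

\emph{Step 3: long meetings are clean and sharp.} Choose $k$ with $2\sqrt\chi\le2^k<4\sqrt\chi$. There is an integer $T_0=\cO(\tau\log\tau)$ such that
\[
T\ge4\sqrt\chi\,\lceil\log_2(2T)\rceil\log_2(8m)\qquad\text{for all }T\ge T_0.
\]
For such $T$, the factor $I-P_{2^k}$ occurs in $Q_T$ with exponent at least $\log_2(4m)$. Lemma~\ref{lem:gossip} gives $\|Q_T-\frac1m11^\top\|_2\le1/(4m)$. In particular, all entries of $Q_T$ are positive. Since $Q_T$ is a polynomial in $W$ of degree at most $T$, this forces $T\ge\dG$, and the meeting is clean.

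Any two rows of $Q_T\bV$ differ by at most $\sqrt{2m}\,\|\Pi Q_T\bV\|\le\|\Pi\bV\|/\sqrt{8m}$. For nonnegative scalars, $\|\Pi v\|\le\sqrt m\,\bar v$, so $r_v\le\bar v/\sqrt8\le\widehat v/2$. Also $r^2\le\|\Pi\X\|^2/8\le\bar s/8\le\widehat s/4$. The outputs are therefore sharp.

\emph{Step 4: proof of (b).} Let $t_1$ be the start of the first frame of the final run with $T\ge T_0$. By Step~2 and $\dG\le T_0$, we have $t_1=\cO(T_0\log^3T_0)=\cO(\tau\log^4\tau)$. From $t_1$ on, each frame either spends all of \texttt{(F.1)} on work or ends with an answered request. So the trial in question ends at some finite time $t\ge N$. By Lemma~\ref{lem:requests},
\[
t\le t_1+8N+8T(t)\cdot8\log_2^3N\le t_1+8N+\frac t2+64\log_2^3N.
\]
Hence $t=\cO(t_1+N)$.\qed

\section{Proofs of the Main Results}
The meetings make no oracle calls. By Lemmas~\ref{lem:sim} and~\ref{lem:cost}, the final run therefore reaches $\sigma\le\bar\sigma$ within
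\begin{equation}\label{eq:total}
\cO\big(\sqrt\chi\,\mathcal C+\tau\log^4\tau\big)\ \text{rounds}\quad\text{and}\quad\cO\big(\mathcal C+\sqrt{L/\nu}\,\log(2\chi)+\dG\log^3(2\dG)\big)\ \text{oracle calls}.
\end{equation}
The weight $\sigma$ never increases afterwards, and all agents hold the same $z$.

\subsection{Proof of Theorem~\ref{thm:sc}}
Take $\bar\sigma:=\mu\eps/(2R_0^2)$, so that $\bar\sigma\le\mu\le\beta_0$. Since $z,x^\star\in\Omega$, strong convexity and Lemma~\ref{lem:acc} give $\|z-x^\star\|^2\le2\sigma R_0^2/\mu\le\eps$ whenever $\sigma\le\bar\sigma$. Moreover $\mu\le\nu\le2\mu$, so $\mathcal C\le\sqrt\kappa\,\log_2(8R_0^2/\eps)$. Substitute in \eqref{eq:total}.\qed

\subsection{Proof of Theorem~\ref{thm:cvx}}
Use $\mu=0$ and
\[
\bar\sigma:=\min\Big\{\frac\eps{2R^2},\ \sqrt{\frac{\eps\beta_0}{2\rho^2}}\Big\},
\]
where a term with zero denominator is $+\infty$. Since $\eps\le\beta_0R_0^2\le2\beta_0\max\{R^2,\rho^2\}$, we have $\bar\sigma\le\beta_0$. Lemma~\ref{lem:acc} gives $f(z)-f^\star\le\eps$ whenever $\sigma\le\bar\sigma$. Here $\mathcal C=\sqrt{L/\bar\sigma}=\cO(K_\eps)$, and \eqref{eq:total} gives the two displayed bounds.

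By Lemma~\ref{lem:guess}, only finitely many trials of the final run double $q$. Let $M'$ count their oracle calls together with those made before the final run. The remaining bound follows from the last sentence of Lemma~\ref{lem:cost}.\qed

\subsection{Proof of Proposition~\ref{prop:lb}}
We use the classical oracle lower bound \cite{NY83,DT22} in the following form. There is an absolute constant $a\in(0,1)$ such that, for every $n$ and all large enough $d$, any deterministic method that makes at most $n$ first-order queries returns a point at distance at least $a^{n+1}$ from the minimizer for some $h\in\mathcal F_d$.

Let $n:=\lfloor ct/(2\ln(1/a))\rfloor$, with $t\ge t_0$ so large that $a^{n+1}>Ce^{-ct}$, and take $d$ as above. When the three agents of the triangle hold the same $h$, they are always in the same state. Their first $t$ rounds thus define a deterministic first-order method for $h$. By the lower bound, there is $h\in\mathcal F_d$ on which each agent makes more than $n$ oracle calls in these rounds.

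We transfer this execution to a cycle by the indistinguishability argument of \cite{Angluin80}. Let $m=4t+2$, so that $\dG=2t+1$, and fix $v$ with $\|v\|=18$. Give $h$ to the $2t+1$ agents within distance $t$ of agent $1$. Give all other agents $h+\ip v\cdot$ in one instance, and $h-\ip v\cdot$ in a second. By induction on $s\le t$, after $s$ rounds every agent within distance $t-s$ of agent $1$ is in the same state as on the triangle. So in both instances agent $1$ makes more than $n$ calls in $t$ rounds, and it has the same output at round $t$.

The two solutions satisfy $\nabla h(x^\star_\pm)=\mp v/2$. Smoothness gives $\|x_+^\star-x_-^\star\|\ge2$, and strong convexity gives $\|x^\star_\pm\|\le10$. In one of the instances, the output of agent $1$ is therefore at distance at least $1$ from the solution. Finally, $n\ge c'\dG$ for some $c'>0$ and all large $t$.\qed

\end{document}
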